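# Cauchy Boards and Sun's Tangent Permanent

Claude

*Autonomous unpublished manuscript*

**Abstract.** For odd $n>1$, let $T(n)$ be the permanent of the matrix $(\tan \pi(j+k)/n)_{1\le j,k\le n-1}$. Z.-W. Sun conjectured in 2021 that $(-1)^{(n-1)/2}T(n)/n$ is a positive integer congruent to $1$ modulo $4$. We prove this conjecture by showing that
$$T(n)=(-1)^{(n-1)/2}\,\frac{2\,(n!!)^2}{n+1}\Big(1-\frac13+\frac15-\cdots\pm\frac1n\Big).$$
The proof rests on a determinant formula for the rook numbers of the matrix $(x_i/(x_i-y_j))$, which has the factorization theorem for Ferrers boards as a limiting case. We also obtain a one-parameter extension of the evaluation, determine $T(n)/n$ modulo $8$, and show that $n^2$ divides $T(n)$ exactly when $n$ is composite.

## 1. Introduction

In 2021, Sun [11] studied the numbers
$$T(n)=\operatorname{per}\Big(\tan\pi\frac{j+k}{n}\Big)_{1\le j,k\le n-1},\qquad n>1\text{ odd}.$$
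For $n=3,5,\dots,13$ he found by computer that $T(n)/n$ takes the values
$$-1,\quad 13,\quad -285,\quad 16569,\quad -1218105,\quad 164741445,$$
and he proposed the following statement [11, Sec. 1]:

> *For every odd $n>1$, the number $(-1)^{(n-1)/2}\,T(n)/n$ is a positive integer congruent to $1$ modulo $4$.*

Sun proved that $T(n)$ is an integer, and that $T(p)\equiv(-1)^{(p+1)/2}2p \pmod{p^2}$ for odd primes $p$. His arguments use Galois theory and reduction modulo $p$, so they do not determine the sign of $T(n)$ or its residue modulo $4$.

Permanents built from roots of unity go back to Scott [9], whose evaluation was proved by Minc [8] and others. Callan [3] treated a matrix of cotangents. Guo, Li, Tao and Wei [6] and She, Sun and Xia [10] settled related conjectures of Sun, in which the entries have a pole on the diagonal and the diagonal is prescribed separately. Han and Krattenthaler [7] expressed $\operatorname{per}(1/(x_i-y_j))$ by a determinant when the $x_i$ and $y_j$ are the zeroes of two arbitrary polynomials. Sun's matrix is not of this form. Up to scaling, it is a Cauchy matrix plus a matrix of rank one, so its permanent involves the subpermanents of the Cauchy matrix of every size. We are not aware of an earlier proof of the conjecture.

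We therefore consider a more general problem:

> *Let $x_1,\dots,x_N$ and $y_1,\dots,y_N$ be the zeroes of two polynomials, and let $b$ be a parameter. Find the permanent of $\big((bx_i-y_j)/(x_i-y_j)\big)_{1\le i,j\le N}$.*

In Section 2 we collect the subpermanents in one polynomial and write it as a determinant (Theorems 1 and 2). This combines the rectangular form of Borchardt's identity from [7] with the device of adjoining full columns, due to Goldman, Joichi and White [5]. Related determinants for a single Cauchy permanent occur in Gaudin's work [4]. Recently, Anwar [1] has also used Borchardt's identity with auxiliary rows and columns to evaluate permanents of structured matrices.

In Section 3 we compute the determinant when both polynomials divide binomials. Section 4 contains the telescoping identity that produces a closed form. The evaluations, including that of $T(n)$ (Corollary 9), are in Section 5. Sun's conjecture is proved, in a sharper form, in Section 6 (Theorem 11).

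## 2. The general theory

For an $N\times m$ matrix $A$, let $r_k(A)$ be the sum of the permanents of its $k\times k$ submatrices, with $r_0(A)=1$. If $m\ge N$, we put $\operatorname{per}(A)=r_N(A)$. We write
$$t^{\underline{j}}=t(t-1)\cdots(t-j+1)\qquad\text{and}\qquad \Delta(X)=\prod_{i<j}(x_i-x_j).$$

We use the following result of Han and Krattenthaler [7, Sec. 2]. For $m=N$, its two parts are the identities of Cauchy and Borchardt [2].

**Theorem (Cauchy–Borchardt, rectangular form).** *Let $m\ge N$. For $e=1,2$, let $M_e$ be the $m\times m$ matrix with rows $((x_i-y_j)^{-e})_{1\le j\le m}$ for $1\le i\le N$, followed by the rows $(y_j^k)_{1\le j\le m}$ for $0\le k<m-N$. Then*
$$\det M_1=\pm\frac{\Delta(X)\Delta(Y)}{\prod_{i,j}(x_i-y_j)},\qquad \det M_2=\det M_1\cdot\operatorname{per}\Big(\frac1{x_i-y_j}\Big),$$
*where the sign depends only on $m$ and $N$.*

From now on, $x_1,\dots,x_N$ are distinct nonzero complex numbers, and $y_1,\dots,y_m$ are complex numbers different from all the $x_i$. Put
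$$P(x)=\prod_i(x-x_i),\qquad Q(y)=\prod_j(y-y_j).$$
We call
$$C=\Big(\frac{x_i}{x_i-y_j}\Big)_{1\le i\le N,\ 1\le j\le m}$$
the *Cauchy board* of $P$ and $Q$, and define
$$D(t)=\sum_{k=0}^N r_k(C)\,t^{\underline{N-k}}.$$

**Theorem 1.** *We have*
$$D(t)=\frac{\det\Big(\big(t-k+x_iQ'(x_i)/Q(x_i)\big)\,x_i^{k}\Big)}{\det\big(x_i^k\big)},\tag{1}$$
*where $1\le i\le N$ and $0\le k\le N-1$ in both determinants. Equivalently, $D(t)$ is the determinant of the following linear map on polynomials of degree less than $N$: it sends $f$ to the polynomial which agrees at $x_1,\dots,x_N$ with*
$$\Big(t+\frac{xQ'(x)}{Q(x)}\Big)f(x)-xf'(x).\tag{2}$$

*Proof.* Suppose first that $m\ge N$, and regard the $x_i$ and $y_j$ as variables. The operator $\prod_i(-\partial/\partial x_i)$ takes $\det M_1$ to $\det M_2$. Up to a factor that does not depend on the $x_i$, the determinant $\det M_1$ equals $\det(x_i^k/Q(x_i))$. Differentiating the latter row by row, we get
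$$\operatorname{per}\Big(\frac1{x_i-y_j}\Big)=\frac{\det\big(x_i^kQ'(x_i)/Q(x_i)-kx_i^{k-1}\big)}{\det(x_i^k)}.$$
Multiplication by $x_1\cdots x_N$ gives (1) for $t=0$. By continuity, this case remains valid when some of the $y_j$ coincide.

Now let $m$ be arbitrary, and let $t\ge N$ be an integer. Apply the case just proved to $y^tQ(y)$ in place of $Q(y)$. This adds $t$ to $xQ'(x)/Q(x)$, and it adjoins $t$ columns of ones to $C$. If $k$ rows are matched to old columns, the other rows can be matched to new columns in $t^{\underline{N-k}}$ ways. So the permanent of the enlarged board is $D(t)$.

Thus (1) holds for all integers $t\ge N$, and hence as an identity of polynomials. For the second formulation, take $f=x^k$ in (2). ∎

*Example 1.* Let $x_i=\varepsilon^{-\alpha_i}$ and $y_j=\varepsilon^{-\beta_j}$, with real exponents, $\alpha_1<\dots<\alpha_N$ and $\alpha_i\ne\beta_j$. As $\varepsilon\to0^+$, the matrix $C$ tends to the Ferrers board with row lengths $h_i=\#\{j:\beta_j<\alpha_i\}$. Formula (1) becomes $D(t)=\prod_i(t+h_i-i+1)$, which is the factorization theorem of [5].

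For $b\ne1$, define a linear functional $L_b$ on polynomials in $t$ by
$$L_b\big(t^{\underline j}\big)=\frac{j!}{(b-1)^j}.$$
Every polynomial $f$ satisfies
$$L_b\big(f(t+1)\big)=b\,L_b\big(f(t)\big)-(b-1)f(0).\tag{3}$$
This is clear for $f=1$. For $f=t^{\underline j}$ with $j\ge1$, it follows from $(t+1)^{\underline j}=t^{\underline j}+j\,t^{\underline{j-1}}$.

**Theorem 2.** *If $m=N$ and $b\neq1$, then*
$$\operatorname{per}\Big(\frac{bx_i-y_j}{x_i-y_j}\Big)_{1\le i,j\le N}=(b-1)^N\,L_b\big(D(t)\big).$$

*Proof.* The matrix is $J+(b-1)C$, where $J$ is the matrix of ones. Expanding each term of the permanent gives
$$\sum_{k=0}^N(b-1)^k\,r_k(C)\,(N-k)!,$$
which is the right-hand side. ∎

## 3. The case of divisors of $x^n-1$ and $y^n-w$

If $P$ and $Q$ arise from binomials by removing $s$ zeroes from each, the determinant in Theorem 1 reduces to one of size $s$.

**Theorem 3.** *Let $w\ne0,1$, let $c=n/(1-w)$, and let $0\le s<n$. Choose distinct zeroes $a_1,\dots,a_s$ of $x^n-1$ and distinct zeroes $z_1,\dots,z_s$ of $y^n-w$. Put*
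$$P(x)=\frac{x^n-1}{\prod_{k}(x-a_k)},\qquad Q(y)=\frac{y^n-w}{\prod_l(y-z_l)}.$$
*Then*
$$D(t)=(t+c)^{\underline n}\ \frac{\displaystyle\det_{1\le k,l\le s}\Big(\sum_{r=0}^{n-1}\frac{(z_l/a_k)^r}{t+c-r}\Big)}{\displaystyle\det_{1\le k,l\le s}\Big(\sum_{r=0}^{n-1}(z_l/a_k)^r\Big)}.\tag{4}$$
*For $s=0$, both determinants are to be read as $1$.*

*Proof.* Let $R(x)=\prod_l(x-z_l)$. In the space of polynomials of degree less than $n$, let $K$ be the subspace of multiples of $R$, and $W$ the subspace of multiples of $P$. Their dimensions are $n-s$ and $s$. Since $P$ and $R$ are coprime and $\deg PR=n$, the whole space is $K\oplus W$.

Consider the operator
$$\Lambda g=(t+c)g-xg'.$$
It multiplies $x^r$ by $t+c-r$, so $\det\Lambda=(t+c)^{\underline n}$. We may assume that $t$ is such that $\Lambda$ is invertible.

At a zero of $P$ we have $xQ'/Q=c-xR'/R$. At these points, the product of $R$ with the expression (2) therefore equals $\Lambda(Rf)$. The projection onto $K$ along $W$ preserves values at the zeroes of $P$. Hence the isomorphism $f\mapsto Rf$ identifies the map of Theorem 1 with the diagonal block $\Lambda_{KK}$ of $\Lambda$. By Jacobi's identity for complementary minors,
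$$D(t)=\det\Lambda_{KK}=\det\Lambda\cdot\det\big((\Lambda^{-1})_{WW}\big).$$

The polynomial $g_k(x)=\sum_{r=0}^{n-1}(x/a_k)^r$ equals $n$ at $a_k$ and vanishes at the other $n$-th roots of unity. So $g_1,\dots,g_s$ form a basis of $W$. Evaluation at $z_1,\dots,z_s$ annihilates $K$ and is an isomorphism on $W$. Consequently
$$\det\big((\Lambda^{-1})_{WW}\big)=\frac{\det\big((\Lambda^{-1}g_k)(z_l)\big)}{\det\big(g_k(z_l)\big)},$$
which is the quotient in (4). ∎

For a parameter $b$, we introduce the polynomials
$$E_n(u)=\sum_{k=0}^{n-1}b^k\prod_{\substack{0\le r\le n-1\\ r\ne k}}(u-r).$$

**Corollary 4.** *Let $n\ge2$, $b\ne0$, $b^n\ne1$ and $c=n/(1-b^n)$. For $P(x)=(x^n-1)/(x-1)$ and $Q(y)=(y^n-b^n)/(y-b)$, we have*
$$D(t)=\frac{b-1}{b^n-1}\,E_n(t+c).$$

*Proof.* In Theorem 3, take $w=b^n$, $s=1$, $a_1=1$ and $z_1=b$. ∎

## 4. Evaluations of the functional $L_b$

In this section $b\ne 1$, and $c$ is arbitrary. We write
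$$B_n=n!\sum_{j=0}^n\binom cj(b-1)^j .$$

**Lemma 5.** *We have $(b-1)^nL_b\big((t+c)^{\underline n}\big)=B_n$.*

*Proof.* Apply $L_b$ to Vandermonde's convolution $(t+c)^{\underline n}=\sum_j\binom nj c^{\underline j}\,t^{\underline{n-j}}$. ∎

**Proposition 6.** *We have*
$$(n+1)\,b\,(b-1)^n\,L_b\big(E_n(t+c)\big)=(b^{n+1}-1)B_n-(b-1)^{n+1}E_{n+1}(c).\tag{5}$$

*Proof.* Write $E_n=FS$, where $F(u)=u^{\underline n}$ and $S(u)=\sum_{k=0}^{n-1}b^k/(u-k)$. A shift of the summation index gives
$$S(u+1)=bS(u)+\frac1{u+1}-\frac{b^n}{u-n+1}.$$
We multiply this by $(u-n+1)F(u+1)=(u+1)F(u)$, and obtain
$$(u-n+1)E_n(u+1)=b(u+1)E_n(u)+F(u)-b^nF(u+1).$$
With $G(u)=(u-n)E_n(u)$, this reads
$$G(u+1)-b\,G(u)=(n+1)\,b\,E_n(u)+F(u)-b^nF(u+1).$$

Now put $u=t+c$, apply $L_b$, and use (3) for $G$ and for $F$. The result is
$$-(b-1)G(c)=(n+1)\,b\,L_b\big(E_n(t+c)\big)+(1-b^{n+1})L_b\big(F(t+c)\big)+(b-1)b^nF(c).$$
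By the definition of $E_{n+1}$, we have $G(c)+b^nF(c)=E_{n+1}(c)$. Multiplying by $(b-1)^n$ and using Lemma 5, we arrive at (5). ∎

## 5. Closed form evaluations

Throughout this section, $n\ge2$ and $\omega=e^{2\pi i/n}$.

**Theorem 7.** *Let $b\ne0$, $b^n\ne1$ and $c=n/(1-b^n)$. Then*
$$\operatorname{per}\Big(\frac{\omega^j-\omega^k}{\omega^j-b\,\omega^k}\Big)_{1\le j,k\le n-1}=\frac{(b^{n+1}-1)B_n-(b-1)^{n+1}E_{n+1}(c)}{(n+1)\,b^n\,(b^n-1)}.\tag{6}$$

*Proof.* For $1\le j,k\le n-1$, the numbers $x_j=\omega^j$ and $y_k=b\omega^k$ are the zeroes of the two polynomials in Corollary 4. We have
$$\frac{bx_j-y_k}{x_j-y_k}=b\,\frac{\omega^j-\omega^k}{\omega^j-b\,\omega^k}.$$
By Theorem 2 and Corollary 4, the permanent in (6) equals
$$\frac{(b-1)^n}{b^{n-1}(b^n-1)}\,L_b\big(E_n(t+c)\big).$$
It remains to apply Proposition 6. ∎

The term containing $B_n$ disappears when $b$ is an $(n+1)$-st root of unity.

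**Corollary 8.** *If $b^{n+1}=1$ and $b\ne1$, then*
$$\operatorname{per}\Big(\frac{\omega^j-\omega^k}{\omega^j-b\,\omega^k}\Big)_{1\le j,k\le n-1}=\frac{b^2}{n+1}\sum_{k=0}^n b^k\prod_{\substack{0\le r\le n\\ r\ne k}}\big(r+b(n-r)\big).$$

*Proof.* Here $b^n=1/b\ne1$. Thus $b^n(b^n-1)=(1-b)/b^2$ and $(b-1)(c-r)=r+b(n-r)$. Substitute these in (6). ∎

Let
$$\lambda_M=\sum_{k=0}^{M-1}\frac{(-1)^k}{2k+1}$$
denote the partial sums of Leibniz's series.

**Corollary 9.** *Let $n>1$ be odd, and let $M=(n+1)/2$. Then*
$$T(n)=(-1)^{(n-1)/2}\,(n!!)^2\,\frac{\lambda_M}{M}.\tag{7}$$
*In particular, $|T(n)|\sim \pi\,(n!!)^2/(2n)$ as $n\to\infty$.*

*Proof.* Replacing $k$ by $n-k$ permutes the columns of Sun's matrix and turns its entries into
$$\tan\pi\frac{j-k}n=-i\,\frac{\omega^j-\omega^k}{\omega^j+\omega^k}.\tag{8}$$
Since $n+1$ is even, Corollary 8 applies with $b=-1$. It gives
$$(-1)^{(n-1)/2}\,T(n)=\frac1{n+1}\prod_{r=0}^n(2r-n)\cdot\sum_{k=0}^n\frac{(-1)^k}{2k-n}.$$
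The product is $(-1)^M(n!!)^2$. For $0\le l<M$, the terms of the sum with $k=M+l$ and $k=M-1-l$ both equal $(-1)^{M+l}/(2l+1)$. So the sum is $2(-1)^M\lambda_M$, and (7) follows. The last assertion holds because $\lambda_M\to\pi/4$. ∎

*Example 2.* We have $\lambda_2=2/3$, $\lambda_3=13/15$, $\lambda_4=76/105$ and $\lambda_5=263/315$. Formula (7) gives $T(n)/n=-1,\ 13,\ -285,\ 16569$ for $n=3,5,7,9$, in agreement with Sun's values.

## 6. Congruences

The factor $M$ in the denominator of (7) can be divisible by a high power of $2$, so we need $2$-adic information about $\lambda_M$. Congruences modulo powers of $2$ are taken in the ring of rational numbers with odd denominator.

**Lemma 10.** *For every $M\ge1$, the number $\lambda_M/M$ has odd denominator, and*
$$\lambda_M/M\equiv2+(-1)^M\pmod 8.$$

*Proof.* Put $v_k=(-1)^k(2k+1)$. Then $v_k\equiv1\pmod4$ and $\sum_{k<M}v_k=(-1)^{M-1}M$. Let $\varphi(v)=(v-1)^2/v$. Since $1/v=2-v+\varphi(v)$, we have
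$$\lambda_M=\big(2+(-1)^M\big)M+\sum_{k=0}^{M-1}\varphi(v_k).$$
Let $2^a$ be the largest power of $2$ dividing $M$. We must show that the last sum is divisible by $2^{a+3}$.

Call a set of $2^e$ integers an *$e$-system* if it contains exactly one element from each residue class modulo $2^{e+2}$ that is congruent to $1$ modulo $4$.

*Step 1. The sum of $\varphi$ over an $e$-system is divisible by $2^{e+3}$.* Suppose that $v\equiv v'\equiv1\pmod 4$ and $v\equiv v'\pmod{2^{e+2}}$. Then
$$\varphi(v)-\varphi(v')=\frac{(v-v')(vv'-1)}{vv'}\equiv0\pmod{2^{e+4}}.$$
Hence the sums over any two $e$-systems agree modulo $2^{e+4}$.

We now use induction on $e$. The case $e=0$ holds because $16\mid(v-1)^2$. An $(e+1)$-system is the disjoint union of two $e$-systems, with sums $\sigma$ and $\sigma'$, say. Then $\sigma+\sigma'\equiv2\sigma\equiv0\pmod{2^{e+4}}$.

*Step 2. For each $l\ge0$, the numbers $v_k$ with $2^al\le k<2^a(l+1)$ form an $a$-system.* Suppose that $v_k\equiv v_{k'}\pmod{2^{a+2}}$ for two indices in this range. Then
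$$2k+1\equiv\pm(2k'+1)\pmod{2^{a+2}}.$$
The sum of $2k+1$ and $2k'+1$ lies strictly between $2^{a+2}l$ and $2^{a+2}(l+1)$, which excludes the minus sign. Their difference has absolute value less than $2^{a+1}$, so the plus sign forces $k=k'$. Thus the $2^a$ numbers lie in distinct classes, as required.

By Step 2, the numbers $v_0,\dots,v_{M-1}$ split into $a$-systems. Step 1 completes the proof. ∎

The next theorem contains Sun's conjecture.

**Theorem 11.** *Let $n>1$ be odd. Then $V(n)=(-1)^{(n-1)/2}\,T(n)/n$ is a positive integer, and*
$$V(n)\equiv\begin{cases}1\pmod 8,&\text{if } n\equiv1,3\pmod 8,\\ 5\pmod 8,&\text{if } n\equiv5,7\pmod 8.\end{cases}$$
*In particular, $V(n)\equiv1\pmod4$.*

*Proof.* Let $M=(n+1)/2$. Since $\lambda_M>0$, formula (7) shows that $V(n)$ is a positive rational number.

The integrality of $T(n)$ is seen as in [11]. For odd $n$ we have $\prod_{j=1}^{n-1}(1+\omega^j)=1$, so each factor is a unit. The entries (8), which vanish for $j=k$, are therefore algebraic integers. Being rational, $T(n)$ is an integer.

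The number $n!!\,\lambda_M$ is an integer. By (7), it follows that $n!!$ divides $M\,T(n)$. As $M$ and $n$ are coprime, $n$ divides $T(n)$.

Finally, the square of an odd number is $1$ modulo $8$. So (7) and Lemma 10 give
$$V(n)\equiv n\big(2+(-1)^M\big)\pmod 8.$$
For $n\equiv1,3,5,7\pmod 8$, the right-hand side is congruent to $1,1,5,5$, respectively. ∎

Formula (7) also extends Sun's congruence for primes to a criterion of Wilson's type.

**Proposition 12.** *Let $n>1$ be odd. If $n$ is prime, then $V(n)\equiv-2\pmod n$. If $n$ is composite, then $V(n)\equiv0\pmod n$. Hence $n^2$ divides $T(n)$ if and only if $n$ is composite.*

*Proof.* By (7), we have $M\,V(n)=(n-2)!!\cdot n!!\,\lambda_M$, where $M=(n+1)/2$.

The prime case is due to Sun [11], and it can be recovered as follows. Modulo a prime $n$, only the last term of $n!!\,\lambda_M$ survives. Therefore
$$M\,V(n)\equiv(-1)^{(n-1)/2}\big((n-2)!!\big)^2\equiv(n-1)!\equiv-1\pmod n.$$
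Since $2M\equiv1\pmod n$, we get $V(n)\equiv-2\pmod n$.

Now let $n$ be composite. Let $p$ be a prime factor of $n$, and let $\nu$ denote the $p$-adic valuation. Put $e=\nu(n)$, and let $f$ be the largest valuation of an odd number between $1$ and $n$. Then $f\ge e$, $\nu(\lambda_M)\ge-f$ and $\nu(M)=0$. Hence
$$\nu\big(T(n)\big)\ge2e+2\,\nu\big((n-2)!!\big)-f.$$
It suffices to show that $2\,\nu((n-2)!!)\ge f$.

If $n\ne p^f$, then $p^f$ is one of the factors of $(n-2)!!$, and the inequality holds. If $n=p^f$, then $f\ge2$ and $p^{f-1}$ is one of those factors, so $2\,\nu((n-2)!!)\ge2f-2\ge f$. In both cases $\nu(T(n))\ge2e$. Thus $n^2$ divides $T(n)$. ∎
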